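\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Wel}{\mathrm{Wel}}
\newcommand{\IPM}{\mathrm{IPM}}
\newcommand{\ostat}[2]{v^{(#1,#2)}}

\title{A short proof of the revenue guarantee for intermediary-proof pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $k$ identical items to $n$ unit-demand buyers, who are grouped behind intermediaries in a way she cannot observe. Aggarwal, Bhawalkar, Guruganesh and Perlroth showed that, for i.i.d.\ $\lambda$-regular valuations, one posted price earns a $\tau\frac{c}{2}(1-\frac1e)$ fraction of the optimal welfare. Here $c=(1-\lambda)^{1/\lambda}$, and $\tau$ measures how much demand the intermediaries pass on.

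We first prove this theorem from the definitions in about a page, using one derivative and the first two terms of inclusion--exclusion. The proof does not need the maximum of $\lambda$-regular samples to be $\lambda$-regular, which was the main technical step of the original. It gives the larger factor $\frac{\tau}{2}(1-e^{-c})$, which is asymptotically tight for this mechanism when $\tau=1$ and $\lambda\to1$.

We then prove the same authors' theorem for non-identical items, with a short induction in place of their convex program.
\end{abstract}

\section{Introduction}

A seller often deals with agents of her customers rather than with the customers themselves. An advertising agency, for instance, may bid for many advertisers under contracts that the auctioneer never sees. It can then suppress competition among its clients or add a markup of its own. \citet{ABGP} showed that a seller can protect herself with a single posted price, whose revenue is a constant fraction of the optimal welfare however the buyers are grouped.

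This paper gives a new proof of their theorem, with two features:
\begin{enumerate}
\item It is short and elementary, and it quotes no result about $\lambda$-regular distributions.
\item It gives a better constant, for the same mechanism and with no added hypothesis.
\end{enumerate}

\subsection{Model and main results}

There are $k$ identical items and $n$ unit-demand buyers, with valuations drawn independently from a $\lambda$-regular distribution $F$. At any posted price, each intermediary passes on, in expectation, at least a $\tau$ fraction of its buyers' demand. The Intermediary-Proof Mechanism of \citet{ABGP} posts the price $p$ equal to the expected maximum of $s=\lceil n/k\rceil$ draws from $F$. Write $c=(1-\lambda)^{1/\lambda}$.

Theorem~\ref{th:main} shows that the revenue is at least a fraction
\[
\frac{\tau}{2}\,(1-e^{-c})\ \ge\ \tau\,\frac c2\Big(1-\frac1e\Big)
\]
of the optimal welfare. The right-hand side is the original guarantee. For monotone hazard rate (MHR) distributions the factor rises from about $0.116\,\tau$ to about $0.154\,\tau$. The proof has three steps. Each buyer can afford $p$ with probability at least $c/s$ (Lemma~\ref{lem:quantile}). The welfare is at most $2pn/s$ (Lemma~\ref{lem:welfare}). Little demand is lost to the limited supply (Lemma~\ref{lem:sales}).

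Section~\ref{sec:het} treats items of different quality and proves the second theorem of \citet{ABGP} with its stated constant.

\subsection{Why is this simpler?}

The original proof splits the buyers into $k$ groups and treats the best buyer of each group as a single bidder. It therefore has to show that the maximum of i.i.d.\ $\lambda$-regular variables is $\lambda$-regular. This takes a characterization due to \citet{SS}, a second-derivative computation, an auxiliary inequality, and a smoothing argument for distributions that are not twice differentiable. The proof then quotes a bound on the probability of exceeding the mean, corrects it for groups that are one buyer short, and compares the price with the welfare by sampling without replacement.

We never form groups, and so none of these steps is needed. The hypothesis on $F$ enters once, to bound the probability that \emph{one} buyer can afford the price. Rounding needs no separate treatment either. We measure both sales and welfare against $n/s$ instead of $k$, and this quantity cancels.

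The new route also closes two gaps in the arXiv version of \citet{ABGP}, whose numbering we follow. The proof of their Theorem~1 begins by counting every order as a sale, although orders may exceed the supply. Lemma~\ref{lem:sales} accounts for this. The proof of their Theorem~2 applies duality to the maximization of a convex function, and the point it identifies need not be a maximizer.\footnote{In their program take $k=2$ and $r_1=r_2=1$. The feasible point $(c/n,0)$ has value $1+e^{-c}$, which exceeds the claimed maximum $2e^{-c/2}$.} Lemma~\ref{lem:prefix} replaces that step.

\subsection{Related Work}

The model, both mechanisms and the two theorems that we reprove are due to \citet{ABGP}. We know of no other proof of either theorem in full. Earlier, \citet{FMMP} studied single-item auctions in which intermediaries have captive buyers. More recently, \citet{LRTWZ} obtained guarantees for one item and one monopolist intermediary, allowing non-identical buyers. They use a different price, and their benchmark is the optimal revenue without an intermediary.

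\subsubsection{Order Statistics of $\lambda$-Regular Distributions}

\citet{SS} showed that, for $\lambda>0$, $\lambda$-regularity amounts to convexity of $(1-F)^{-\lambda}$. Applying Jensen's inequality to such a transform to locate an expected order statistic goes back to \citet{vZ}; see \citet{ALO} for a recent treatment. Closest to our argument, \citet[Lemmas 3.3 and 3.6]{GPZ} use this idea for single-item pricing. For the maximum of $s$ draws, their bound reads $1-F(p)\ge\prod_{j=1}^s(1-\lambda/j)^{1/\lambda}$, which implies our Lemma~\ref{lem:quantile}. The idea of that lemma is thus theirs. We observe that the weaker bound $c/s$ suffices, and prove it from the definition with a union bound in place of their Beta integral.

\subsubsection{Posted Prices with Limited Supply}

Imposing the supply constraint only in expectation, and estimating the loss by a product of the form $1-\prod_i(1-x_i)$, are standard devices in the analysis of posted prices \citep{CHMS,Yan}. Lemmas~\ref{lem:welfare} and~\ref{lem:sales} are elementary instances. In Section~\ref{sec:het}, the exchange argument and the summation by parts come from \citet{ABGP}, and the induction is of the kind familiar from parking problems \citep{KW}.

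\section{Model}\label{sec:model}

A seller has $k$ identical items and faces $n\ge k$ unit-demand buyers. The valuations $v_1,\dots,v_n\ge0$ are i.i.d.\ with distribution $F$. We write $\Fb=1-F$, and $\ostat{j}{t}$ for the $j$-th largest of $t$ independent draws from $F$.

\begin{definition}[Demand Structure]
A demand structure $(m,\pi)$ is a partition of the buyers into sets $\pi(1),\dots,\pi(m)$. Intermediary $l$ acts for the buyers in $\pi(l)$.
\end{definition}

\noindent{\bf Intermediaries' utility functions.} The utility of Intermediary $l$ depends on the number $x\le k$ of items it receives, on its payment, and on its own buyers' valuations. At a per-item price $r$, let $D_l\in[0,k]$ be the quantity it wants, and let $N_l$ be the number of its buyers with $v_i\ge r$. The order $D_l$ is determined by the valuations in $\pi(l)$ and any private randomness, so $D_1,\dots,D_m$ are independent. We assume:
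\begin{enumerate}
\item (Individual Rationality) An intermediary can stay out and receive utility zero.
\item (No Value Creation) Its utility from $x$ items is at most the largest total valuation of at most $x$ of its buyers, minus its payment.
\item (Buyer-Disconnectability) There is $\tau_l\in(0,1]$ such that $\E[D_l]\ge\tau_l\,\E[\min\{k,N_l\}]$ at every price.
\end{enumerate}
\citet{ABGP} state Condition 3 with $N_l$ in place of $\min\{k,N_l\}$, so their condition implies ours.\footnote{One might instead let an intermediary with $N_l>k$ wish for more than the whole supply, so that it wants $D'_l\le\max\{k,N_l\}$ items, with $\E[D'_l\mid N_l]\ge\tau_lN_l$. This reading is covered too. The effective order is $D_l=\min\{k,D'_l\}\ge kD'_l/\max\{k,N_l\}$, which satisfies Condition 3.} Put $\tau=\min_l\tau_l$.

\medskip
\noindent{\bf Revenue benchmark.} Let $\Rev(F,m,\pi)$ be the optimal expected revenue over Bayesian incentive compatible, individually rational mechanisms. Let $\Wel(F)=\sum_{j=1}^k\E[\ostat{j}{n}]$ be the expected optimal welfare.

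\begin{lemma}\label{lem:bench}
$\Rev(F,m,\pi)\le\Wel(F)$.
\end{lemma}
\begin{proof}
By Conditions 1 and 2, an intermediary's expected payment is at most the expected total valuation of the best buyers it can serve with its items. Together, the intermediaries can serve at most $k$ buyers.
\end{proof}

\subsubsection*{Distributional Assumptions}

\begin{assumption}[$\lambda$-regularity]
$F$ has a density $f$ that is positive on its support, which is an interval. For some $\lambda\in[0,1)$, the function $\phi_\lambda(x)=\lambda x-\Fb(x)/f(x)$ is non-decreasing there.\footnote{This is the definition of \citet{SS}. It is printed with a plus sign in the arXiv version of \citet{ABGP}. The minus sign is the one their proofs use, and the one that gives MHR at $\lambda=0$.}
\end{assumption}

We write $c=c(\lambda)=(1-\lambda)^{1/\lambda}\in(0,1)$, with the limiting value $c(0)=1/e$.

\section{The Intermediary-Proof Mechanism}\label{sec:main}

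This section proves the main theorem. We start with two properties of the expected maximum. The first says that it is low enough to be affordable.

\begin{lemma}\label{lem:quantile}
For every integer $s\ge1$, the mean $\E[\ostat1s]$ is finite and $\Fb\big(\E[\ostat1s]\big)\ge c/s$.
\end{lemma}
\begin{proof}
Assume $\lambda>0$. The case $\lambda=0$ follows in the limit, since a $0$-regular distribution is $\lambda$-regular for every $\lambda>0$. Let $M=\ostat1s$, choose $y$ with $\Fb(y)=c/s$, and put $b=\Fb(y)/f(y)$. We must show that $\E[M]\le y$.

Inside the support, the function $g(x)=\Fb(x)^\lambda\,(b+\lambda(x-y))$ is locally absolutely continuous, and almost everywhere
\[
g'(x)=\lambda\,\Fb(x)^{\lambda-1}f(x)\,\big(\phi_\lambda(y)-\phi_\lambda(x)\big).
\]
So $g$ is largest at $y$. As $c^\lambda=1-\lambda$, the inequality $g(M)\le g(y)$ reads
\begin{equation}\label{eq:tangent}
b+\lambda(M-y)\ \le\ b\,(1-\lambda)\,\big(s\Fb(M)\big)^{-\lambda}.
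\end{equation}
Now $\Fb(M)$ is the minimum of $s$ uniform variables on $[0,1]$, so $\P[s\Fb(M)\le t]\le t$ by the union bound. Hence $\E[(s\Fb(M))^{-\lambda}]\le\int_0^1t^{-\lambda}\,dt=1/(1-\lambda)$. Taking expectations in \eqref{eq:tangent} gives $\E[M]\le y$.
\end{proof}

The second property says that it is high enough to compete with the welfare. It does not use regularity.

\begin{lemma}\label{lem:welfare}
If $s=\lceil n/k\rceil$, then $\dfrac ns\,\E[\ostat1s]\ge\dfrac12\,\Wel(F)$.
\end{lemma}
\begin{proof}
For $x\ge0$, let $z=z(x)$ be the probability that a given buyer is among the top $k$ and has valuation above $x$. By symmetry, $\Wel(F)=n\int_0^\infty z(x)\,dx$. Moreover $z\le\Fb(x)$ and $(s-1)z\le(s-1)k/n\le1$. Therefore
\[
\P[\ostat1s>x]\ \ge\ 1-(1-z)^s\ \ge\ sz-\binom s2z^2\ \ge\ \frac{sz}2 .
\]
Integrate over $x$.
\end{proof}

We now recall the mechanism.

\begin{definition}[Intermediary-Proof Mechanism, IPM]
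With $s=\lceil n/k\rceil$, the seller charges $p=\E[\ostat1s]$ for each item, and rations at random if the orders exceed $k$. She thus sells $\min\{k,\sum_lD_l\}$ items. Her expected revenue is denoted $\Rev(F,m,\pi;\IPM)$.
\end{definition}

It remains to count the sales.

\begin{lemma}\label{lem:sales}
Let $q=\Fb(p)$. The expected number of items sold is at least $\tau k\,(1-e^{-nq/k})$.
\end{lemma}
\begin{proof}
For $X_i\in[0,1]$ the union bound gives $\min\{1,\sum_iX_i\}\ge1-\prod_i(1-X_i)$. If the $X_i$ are independent, then
\begin{equation}\label{eq:union}
\E\Big[\min\Big\{1,\sum_iX_i\Big\}\Big]\ \ge\ 1-\prod_i\big(1-\E[X_i]\big).
\end{equation}
Apply \eqref{eq:union} to the variables $\mathbf 1[v_i\ge p]/k$ for $i\in\pi(l)$. With Condition 3, this gives $\E[D_l/k]\ge\tau a_l$, where $a_l=1-(1-q/k)^{|\pi(l)|}$. Now apply \eqref{eq:union} to the variables $D_l/k$. The expected fraction of the supply that is sold is at least
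\[
1-\prod_l(1-\tau a_l)=\sum_l\tau a_l\prod_{h<l}(1-\tau a_h)\ \ge\ \tau\sum_l a_l\prod_{h<l}(1-a_h)=\tau\Big(1-\prod_l(1-a_l)\Big).
\]
The last product equals $(1-q/k)^n\le e^{-nq/k}$.
\end{proof}

The theorem follows by chaining the three lemmas.

\begin{theorem}\label{th:main}
For every $\lambda$-regular $F$, every demand structure $(m,\pi)$ and all utility functions satisfying Conditions 1--3,
\begin{align*}
\Rev(F,m,\pi;\IPM)\ &\ge\ \frac\tau2\,\big(1-e^{-c(\lambda)}\big)\,\Wel(F)\\
&\ge\ \tau\,\frac{c(\lambda)}2\Big(1-\frac1e\Big)\Wel(F)\ \ge\ \tau\,\frac{c(\lambda)}2\Big(1-\frac1e\Big)\Rev(F,m,\pi).
\end{align*}
\end{theorem}
\begin{proof}
By concavity,
\begin{equation}\label{eq:concave}
1-e^{-at}\ \ge\ a\,(1-e^{-t})\qquad\text{for }a\in[0,1],\ t\ge0.
\end{equation}
Use Lemmas~\ref{lem:sales} and~\ref{lem:quantile}, then \eqref{eq:concave} with $a=n/(sk)$, then Lemma~\ref{lem:welfare}:
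\[
\Rev(F,m,\pi;\IPM)\ \ge\ \tau pk\,\big(1-e^{-cn/(sk)}\big)\ \ge\ \tau p\,\frac ns\,(1-e^{-c})\ \ge\ \frac\tau2\,(1-e^{-c})\,\Wel(F).
\]
The remaining two inequalities are \eqref{eq:concave} with $a=c$ and $t=1$, and Lemma~\ref{lem:bench}.
\end{proof}

This completes the proof of the main theorem. We end the section by showing that the factor $1/2$ belongs to the mechanism and is not an artifact of the analysis.\footnote{When $k$ divides $n$, a separate corollary in \citet{ABGP} states the factor $\tau c\,(1-1/e)$. We do not reprove that refinement. In that case, using \eqref{eq:variant} below in place of Lemma~\ref{lem:welfare} gives the slightly smaller $\tau(1-e^{-c})(1-1/e)$.}

\begin{proposition}\label{prop:tight}
For $\lambda\in(0,1)$ and $\tau=1$, the IPM cannot guarantee more than a fraction $c\,(1-\lambda/2)^{1/\lambda}$ of the welfare. The ratio of this bound to $\frac12(1-e^{-c})$ tends to $1$ as $\lambda\to1$.
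\end{proposition}
\begin{proof}
Let $n=k+1$ buyers bid directly. Their valuations are distributed as $L+U^{-\lambda}$, with $L>0$ and $U$ uniform on $[0,1]$, so $\phi_\lambda$ is constant. Here $s=2$, and
\[
p=L+\int_0^12(1-t)\,t^{-\lambda}\,dt=L+\frac1{(1-\lambda)(1-\lambda/2)} .
\]
Thus $q=\Fb(p)=c\,(1-\lambda/2)^{1/\lambda}$. The revenue is at most $npq$ and the welfare is at least $kL$. Let $k,L\to\infty$. The last claim holds because $c\to0$ as $\lambda\to1$.
\end{proof}

\section{Selling non-homogeneous items}\label{sec:het}

We now give the items weights $\eta_1\ge\dots\ge\eta_k$, and let Buyer $i$ value item $j$ at $\eta_jv_i$. Items of weight zero will be free and worthless, so we may assume $\eta_k>0$. Put $\eta_{k+1}=0$, $\Delta_j=\eta_j-\eta_{j+1}$ and $W_j=\sum_{t\le j}\E[\ostat tn]$. The optimal welfare becomes
\[
\Wel(F)=\sum_{j=1}^k\eta_j\,\E[\ostat jn]=\sum_{j=1}^k\Delta_jW_j .
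\]

\noindent{\bf Condition on the intermediaries.} As in \citet{ABGP}, the intermediaries of this section maximize surplus. Each chooses a set of available items and assigns at most one to each of its buyers, so as to maximize total value minus total price. Ties may be broken arbitrarily.

\begin{definition}[IPM for Heterogeneous Items]
Let $u_j=\E[\ostat1{\lceil n/j\rceil}]$, so that $u_1\ge\dots\ge u_k$. Item $j$ has price $r_j=\sum_{t=j}^k\Delta_tu_t$. The intermediaries arrive in any order, and each buys what it likes from the remaining items.
\end{definition}

Items of equal weight have equal prices. After the sale, we may therefore renumber the items of each weight so that the sold ones come first. Let $S_j$ be the number of items sold among $1,\dots,j$. The idea is to bound these counts, instead of the probability that a particular item sells.

\begin{lemma}\label{lem:prefix}
For every $j\le k$, we have $\E[S_j]\ge j\,(1-e^{-c/2})$.
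\end{lemma}
\begin{proof}
Let $\delta=c/(2n)$, and place Buyer $i$ in bin $j$ if $(j-1)\delta\le\Fb(v_i)<j\delta$. Each of the first $k$ bins is occupied with probability $1-(1-\delta)^n\ge1-e^{-c/2}$. Let $B_j$ count the occupied bins among the first $j$. It suffices to show that $S_j\ge B_j$, which we do by induction from $S_0=B_0=0$.

If item $j$ is sold, then $S_j=S_{j-1}+1\ge B_{j-1}+1\ge B_j$.

If item $j$ is unsold, it was available to every intermediary. Consider a buyer $i$ in one of the first $j$ bins. Lemma~\ref{lem:quantile} gives $\Fb(u_j)\ge c/\lceil n/j\rceil\ge j\delta$, so $v_i>u_j$. Suppose that he holds an item $h>j$, or no item, in which case we put $h=k+1$ and $r_h=0$. Then $\eta_h<\eta_j$, by the renumbering and since $\eta_k>0$. Buying him item $j$ instead would raise his intermediary's surplus by
\[
(\eta_jv_i-r_j)-(\eta_hv_i-r_h)=\sum_{t=j}^{h-1}\Delta_t\,(v_i-u_t)\ \ge\ (\eta_j-\eta_h)(v_i-u_j)\ >\ 0,
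\]
a contradiction. So every buyer in the first $j$ bins holds one of the first $j$ items, and $S_j\ge B_j$.
\end{proof}

\begin{theorem}\label{th:het}
For every $\lambda$-regular $F$, every demand structure and every arrival order, the expected revenue of the IPM for Heterogeneous Items is at least
\[
\big(1-e^{-c(\lambda)/2}\big)\Big(1-\frac1e\Big)\Wel(F).
\]
\end{theorem}
\begin{proof}
Repeat the proof of Lemma~\ref{lem:welfare} with $j$ in place of $k$. Since $s\ge n/j$ and $nz/j\le1$, inequality \eqref{eq:concave} gives $1-(1-z)^s\ge1-e^{-nz/j}\ge(1-\frac1e)\,nz/j$. Integrating recovers Lemma~2 of \citet{ABGP}:
\begin{equation}\label{eq:variant}
j\,u_j\ \ge\ \Big(1-\frac1e\Big)W_j .
\end{equation}
The prices of the sold items add up to $\sum_j\Delta_ju_jS_j$. By Lemma~\ref{lem:prefix} and \eqref{eq:variant}, this sum has expectation at least $(1-e^{-c/2})(1-\frac1e)\sum_j\Delta_jW_j$.
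\end{proof}

\section{Open problems}

We close with two questions about the constants.

\medskip
\noindent{\bf The exact guarantee for MHR distributions:} Proposition~\ref{prop:tight} matches Theorem~\ref{th:main} only as $\lambda\to1$. At $\lambda=0$, the same example with valuations $L-\ln U$ has $p=L+3/2$ and $q=e^{-3/2}$. For $\tau=1$, the worst-case ratio of the IPM therefore lies between $0.153$ and $0.224$. What is its value?

\medskip
\noindent{\bf One constant for both settings:} The factor in Theorem~\ref{th:het} is smaller than the factor $\frac12(1-e^{-c})$ that surplus-maximizing intermediaries yield for identical items. Does the larger factor hold for all weights?

\end{document}
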